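\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lrow}{\Lambda_{\mathrm{row}}}
\newcommand{\Lcol}{\Lambda_{\mathrm{col}}}
\newcommand{\Nop}{N_{\mathrm{op}}}
\newcommand{\Nmix}{N_{\mathrm{mix}}}
\newcommand{\tn}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}}

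\title{Two-Sided Moment Bounds for Canonical $U$-Statistics\\ with Arbitrary Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the $L_p$ norm of a canonical second-order $U$-statistic of i.i.d.\ observations. The formula holds for every sample size, every $p\ge2$ and every kernel in $L_p$. It is the analogue of Lata{\l}a's formula for i.i.d.\ sums. We deduce moment and tail bounds for non-identically distributed observations and sub-Weibull kernels that strengthen the main inequality of Chakrabortty and Kuchibhotla (2025), and we show that the logarithmic factors that remain are of optimal order. The proof is based on an entropy argument.
\end{abstract}

\section{Introduction and Motivation}

Let $Z_1,\dots,Z_n$, $n\ge2$, be independent random variables with values in a measurable space. This paper concerns the moments and tails of
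\begin{equation}\label{eq:U}
U_n:=\sum_{1\le i\ne j\le n}f_{i,j}(Z_i,Z_j).
\end{equation}
The classical case is that of identically distributed (i.i.d.) observations and a single kernel $f_{i,j}=f$.

An example shows what is at stake. Suppose that $Z_i=(X_i,Y_i)$, where $X_i$ is the cell of a partition in which the $i$th covariate falls and $Y_i$ is a regression error. Histogram estimators of quadratic functionals lead to
\begin{equation}\label{eq:hist}
U_n^\star:=\sum_{1\le i\ne j\le n}Y_iY_j\one\{X_i=X_j\}.
\end{equation}
This statistic can be large because one cell is crowded, because one error is large, or because unusually many cells contain a pair. Which cause matters depends on the number of cells, the law of the errors and the confidence level. A Bernstein-type inequality uses only four or five norms of the kernel, and must allow for the worst kernel with those norms. For instance, take random signs $Y_i$, $n^2$ equally likely cells and $2\le p\le\log n$. The inequality of \citet{GLZ} bounds $\|U_n^\star\|_p$ by a multiple of $p^2$, while the true order is $p/\log p$.

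For sums of independent variables, \citet{Lat97} removed all losses of this kind by finding the exact order of every moment. Our first result, Theorem~\ref{thm:main}, does the same for classical $U$-statistics of order two. Our second result, Theorem~\ref{thm:weibull}, applies it to the general statistic \eqref{eq:U} with sub-Weibull kernels.

\paragraph{Degenerate or Canonical $U$-statistics.}
The kernels in \eqref{eq:U} are \emph{canonical}, or \emph{degenerate}, if $\E[f_{i,j}(Z_i,Z_j)\mid Z_i]$ and $\E[f_{i,j}(Z_i,Z_j)\mid Z_j]$ vanish for all $i\ne j$. By Hoeffding's decomposition, any centered $U$-statistic is a canonical one plus a sum of independent variables. We therefore work with canonical kernels, and return to the others in Remark~\ref{rem:nondeg}.

\subsection{Related Literature}

For bounded canonical kernels, Bernstein-type inequalities are due to \citet{AG}, \citet{GLZ} and \citet{HRB}. \citet{Ada} extended the moment bounds of \citet{GLZ} to all orders. The starting point of the present work is Theorem~1 of \citet{CK}. They assume that $|f_{i,j}(x,y)|\le F_i(x)G_j(y)$ with $\|F_i(Z_i)\|_{\psi_\alpha}\le K_F$ and $\|G_j(Z_j)\|_{\psi_\beta}\le K_G$, and prove
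\begin{equation}\label{eq:CK}
\begin{split}
\|U_n\|_p\le C_{\alpha,\beta}\Big[&\sqrt p\,\Lambda_{1/2}+p\Lambda_1
+p^{\frac12+\frac1{\alpha^*}}(\log n)^{\frac12+\frac1\alpha}\Lrow
+p^{\frac12+\frac1{\beta^*}}(\log n)^{\frac1\beta}\Lcol\\
&+p^{\frac1{\alpha^*}+\frac1{\beta^*}}(\log n)^{\frac1\alpha+\frac1\beta+\frac1{\beta^*}}K_FK_G\Big].
\end{split}
\end{equation}
Here $\alpha^*=\min\{\alpha,1\}$, $\beta^*=\min\{\beta,1\}$, and the norms are defined in Section~\ref{sec:weibull}.\footnote{Our $\Lrow,\Lcol$ are their $\Lambda_\alpha,\Lambda_\beta$. Their displayed statement has $\Lambda_\beta$ in both places; \eqref{eq:CK} is the form reached in their proof.} All of these are upper bounds.

Two kinds of two-sided estimate are known. The first allows arbitrary kernels, but its constants depend on $p$; see \citet{KN} and Proposition~2.4 of \citet{GLZ}. In the latter, the two bounds on $\|U_n\|_p$ can differ by a factor of order $p^2$. The second kind has constants free of $p$, but is restricted to chaoses, which in order two means $f_{i,j}(x,y)=a_{i,j}xy$, and to variables with regular tails. Log-concave tails were treated by \citet{Lat99} and \citet{AL}, and log-convex tails by \citet{KL}. \citet{Mel} recently covered all orders for symmetric variables with $\|X\|_{2p}\le K\|X\|_p$, with constants depending on $K$. For chaoses in sparse variables, where $K$ is large, upper bounds were found by \citet{DW}, and with a Bennett-type logarithmic gain by \citet{DHWZ}. We know of no earlier two-sided estimate with universal constants for an arbitrary kernel.

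Besides Lata{\l}a's formula, our proof borrows two ideas. One is that conditioning on some coordinates of a random vector makes the others nearly pairwise independent. This is known as pinning or correlation rounding \citep{Mon,RT}. It has been used for finite de Finetti theorems \citep{BH,BGK} and for mean-field approximation \citep{JKR}. The other is the passage from quantiles to moments by Hoffmann-J{\o}rgensen's inequality, as in \citet{GZ} for $U$-statistics and in \citet{HM} for sums.

\paragraph{Organization.}
Section~\ref{sec:main} states the two-sided bound and evaluates it for \eqref{eq:hist}. Section~\ref{sec:weibull} treats sub-Weibull kernels. The proofs are in Appendices~\ref{app:main} and~\ref{app:weibull}. We write $x\lesssim y$ if $x\le Cy$ for a universal constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Subscripts show any dependence of the constant on parameters.

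\section{Two-Sided Bounds for Degenerate $U$-Statistics}\label{sec:main}

Fix a real number $p\ge2$. For an integer $m\ge1$ and a probability measure $\pi$, put
\[
w_m(s):=\frac ps\Big(\frac mp\Big)^{1/s},\qquad
S_m:=\big[\max\{2,p/m\},\,p\big],\qquad
\tn{h}_{m,\pi}:=\sup_{s\in S_m}w_m(s)\|h\|_{L_s(\pi)}.
\]
Corollary~2 of \citet{Lat97} states that if $X_1,\dots,X_m$ are i.i.d.\ with law $\pi$ and $h(X_1)$ is symmetric, then
\begin{equation}\label{eq:latala}
\Big\|\sum_{i=1}^mh(X_i)\Big\|_p\asymp\tn{h}_{m,\pi}.
\end{equation}
By symmetrization it suffices that $h(X_1)$ have mean zero. The same corollary gives \eqref{eq:latala} for $h\ge0$ and $p\ge1$, with $2$ replaced by $1$ in the definition of $S_m$.

In this section we assume the following.
\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} The variables $Z_i$ are i.i.d.\ with law $P$, and $f_{i,j}=f$ for a symmetric canonical kernel $f\in L_p(P\otimes P)$.
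\end{enumerate}
Symmetry is no restriction, since symmetrizing $f$ does not change $U_n$. Integrability is necessary for $\|U_n\|_p<\infty$, since $\E[U_n\mid Z_1,Z_2]=2f(Z_1,Z_2)$.

Write $a'=a/(a-1)$, and let
\[
\|f\|_{a,b}:=\sup\Big\{\iint f(x,y)u(x)v(y)\,dP(x)\,dP(y):\ \|u\|_{L_{a'}(P)}\le1,\ \|v\|_{L_{b'}(P)}\le1\Big\}
\]
be the norm of $f$ as an operator from $L_{b'}(P)$ to $L_a(P)$. Call a pair $(k,Q)$ \emph{admissible} if $k\in\{1,\dots,n\}$ and $Q$ is a probability measure with
\[
kQ\le ne^{p/k}P.
\]
This condition ensures that the sample contains $k$ draws from $Q$ with probability at least $e^{-p}/2$. Define
\begin{align*}
\cA_p&:=\sup_{a,b\in S_n}w_n(a)w_n(b)\|f\|_{a,b},\\
\cB_p&:=n^{1/p}\sup_{b\in S_n}w_n(b)\,\big\|\,\|f(Z_1,\cdot)\|_{L_b(P)}\big\|_p,\\
\cC_p&:=\sup\big\{\tn{f}_{kl,\,Q\otimes Q'}:\ (k,Q)\text{ and }(l,Q')\text{ admissible}\big\},
\end{align*}
and $\cM_p=\cM_p(f):=\cA_p+\cB_p+\cC_p$. These quantities involve only integrals in two variables.

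\begin{thm}\label{thm:main}
There are universal constants $0<c<C<\infty$ such that, under assumption~\ref{A1}, for all $n\ge2$ and $p\ge2$,
\[
c\,\cM_p\ \le\ \Big\|\sum_{1\le i\ne j\le n}f(Z_i,Z_j)\Big\|_p\ \le\ C\,\cM_p .
\]
Moreover, $\PP(|U_n|>C\cM_p)\le e^{-p}$. If $f$ is nonzero and belongs to $L_{2p}(P\otimes P)$, then also $\PP(|U_n|\ge c\cM_p)\ge(c\cM_p/\cM_{2p})^{2p}$.
\end{thm}
\begin{proof}
The proof is in Appendix~\ref{app:proofmain}.
\end{proof}

Each term describes a way for $U_n$ to be large. The term $\cA_p$ comes from a shift of the empirical distribution, and $\cB_p$ from a single observation interacting with the rest. In $\cC_p$, two groups of $k$ and $l$ observations have atypical laws, and the $kl$ pairs between them fluctuate as if they were independent. When $p\le 2n$, the choice $a=b=2$ in $\cA_p$ gives the usual exponential term $np\|f\|_{2,2}/4$. The choice $k=l=n$, $Q=Q'=P$ in $\cC_p$ gives the usual Gaussian term $n\sqrt p\,\|f\|_2/2$.

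\begin{rem}[Non-degenerate kernels]\label{rem:nondeg}
Let $f\in L_p(P\otimes P)$ be any symmetric kernel. Write the Hoeffding decomposition as $U_n-\E U_n=L+U^D$, where $L=2(n-1)\sum_if_1(Z_i)$ and $U^D$ has the canonical kernel $f^D$. The average of $\E[L+U^D\mid Z_i,\,i\in I]$ over all $I\subseteq\{1,\dots,n\}$ is $L/2+U^D/4$. Hence $\|L\|_p\le5\|L+U^D\|_p$, and so
\[
\|U_n-\E U_n\|_p\asymp n\tn{f_1}_{n,P}+\cM_p(f^D).
\]
\end{rem}

For the statistic \eqref{eq:hist} the suprema can be evaluated, whatever the law of the errors.

\begin{cor}\label{cor:hist}
Let $(X_i,Y_i)$ be i.i.d., with $X_1$ uniform on $M$ cells and $Y_1\in L_p$ centered and independent of $X_1$. Put $\lambda=n/M$ and $y_s=\|Y_1\|_s$. For $2\le p\le n$,
\[
\|U_n^\star\|_p\asymp
\bigg[\sup_{2\le s\le p}\frac ps\Big(\frac\lambda p\Big)^{1/s}y_s\bigg]^2
+\sup_{2\le r\le a\le p}\frac pr\Big(\frac\lambda a\Big)^{1/r}\Big(\frac np\Big)^{1/a}y_ry_a .
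\]
\end{cor}
\begin{proof}
The proof is in Appendix~\ref{app:hist}.
\end{proof}

For random signs, $M=n^2$ and $p\le\log n$, the first term is at most $1$ and the second equals $\sup_{2\le r\le p}(p/r)(pr)^{-1/r}\asymp p/\log p$. This is the order stated in the introduction.

\section{Tail Bounds for Sub-Weibull Kernels}\label{sec:weibull}

We now let the laws of the $Z_i$ and the kernels $f_{i,j}$ vary. For $0<\alpha<\infty$, let $\|W\|_{\psi_\alpha}:=\inf\{t>0:\E\exp(|W/t|^\alpha)\le2\}$, and let $\|W\|_{\psi_\infty}:=\|W\|_\infty$. Fix $\alpha,\beta\in(0,\infty]$.
\begin{enumerate}[label=(\textbf{B\arabic*})]
\item\label{B1} The kernels are canonical, and the functions $\widetilde F_i(x):=\max_{j\ne i}\|f_{i,j}(x,Z_j)\|_{\psi_\beta}$ satisfy $K:=\max_i\|\widetilde F_i(Z_i)\|_{\psi_\alpha}<\infty$.
\end{enumerate}
This is condition (A1$'$) of \citet{CK}. Their product condition implies it, with $K\le K_FK_G$. We use the same four norms as they do:
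\begin{align*}
\Lambda_{1/2}&:=\Big(\sum_{i\ne j}\E f_{i,j}^2(Z_i,Z_j)\Big)^{1/2},\\
\Lambda_1&:=\sup\Big\{\sum_{i\ne j}\E[f_{i,j}(Z_i,Z_j)u_i(Z_i)v_j(Z_j)]:\ \sum_i\E u_i^2(Z_i)\le1,\ \sum_j\E v_j^2(Z_j)\le1\Big\},\\
\Lrow&:=\max_i\Big\|\Big(\sum_{j\ne i}\E[f_{i,j}^2(Z_i,Z_j)\mid Z_i]\Big)^{1/2}\Big\|_{\psi_\alpha},\\
\Lcol&:=\max_j\Big\|\Big(\sum_{i\ne j}\E[f_{i,j}^2(Z_i,Z_j)\mid Z_j]\Big)^{1/2}\Big\|_{\psi_\beta}.
\end{align*}
The bound has a free parameter $\theta\ge1$, whose basic value is $\theta=1$. Put
\[
\cL:=\theta+\log(e+n/p),\qquad
\Gamma_\alpha:=\frac p\theta\,\cL^{1/\alpha}+p^{1/\alpha}\one\{\alpha<1\},
\]
and define $\Gamma_\beta$ in the same way.

\begin{thm}\label{thm:weibull}
Under assumption~\ref{B1}, for all $n\ge2$, $p\ge2$ and $\theta\ge1$,
\begin{equation}\label{eq:weibull}
\|U_n\|_p\le C_{\alpha,\beta}\Big[e^{\theta}\big(\sqrt p\,\Lambda_{1/2}+p\Lambda_1\big)
+e^{\theta/2}\sqrt p\,\big(\Gamma_\alpha\Lrow+\Gamma_\beta\Lcol\big)+\Gamma_\alpha\Gamma_\beta K\Big].
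\end{equation}
Hence, for $0<\delta\le e^{-2}$, with probability at least $1-\delta$, $|U_n|$ is at most $e$ times the right side evaluated at $p=\log(1/\delta)$.
\end{thm}
\begin{proof}
The proof is in Appendix~\ref{app:proofweibull}.
\end{proof}

\begin{rem}[Comparison with earlier bounds]
Take $\theta=1$. Since $\Gamma_\alpha\lesssim_\alpha p^{1/\alpha^*}(\log n)^{1/\alpha}$, Theorem~\ref{thm:weibull} gives \eqref{eq:CK} without the factors $(\log n)^{1/2}$ and $(\log n)^{1/\beta^*}$. It also replaces $\log n$ by $\log(e+n/p)$, and for $\alpha<1$ the logarithm multiplies $p$ instead of $p^{1/\alpha}$. For example, if $\alpha=\beta=1/2$ and $p\asymp\log n$, the coefficient of $K$ falls from $(\log n)^{10}$ to $(\log n)^6$.

Larger values of $\theta$ give Bennett-type bounds. Let $\alpha=\beta=\infty$, and put $\Delta=\sqrt p\,\Lambda_{1/2}+p\Lambda_1+p^{3/2}(\Lrow+\Lcol)$. The choice $\theta=1+\frac12\log_+(p^2K/\Delta)$ yields
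\[
\|U_n\|_p\lesssim\Delta+\frac{p^2K}{[1+\log_+(p^2K/\Delta)]^2}.
\]
This improves the bound $\Delta+p^2K$ of \citet{GLZ}. For quadratic forms it is due to \citet{DHWZ}, whose result suggested including the parameter $\theta$.
\end{rem}

The three coefficients in \eqref{eq:weibull} that contain logarithms cannot be lowered.

\begin{prop}\label{prop:sharp}
Let $\theta=1$, and let $p=p_n\to\infty$ with $p\le n/2$. If the coefficient $\Gamma_\alpha\Gamma_\beta$ of $K$ is multiplied by a sequence tending to zero, then \eqref{eq:weibull} becomes false, whatever the constant $C_{\alpha,\beta}$. The same holds for the coefficient of $\Lrow$ if $\Gamma_\beta=o(\sqrt{np})$, and for that of $\Lcol$ if $\Gamma_\alpha=o(\sqrt{np})$. The counterexamples are product kernels.
\end{prop}
\begin{proof}
The proof is in Appendix~\ref{app:sharp}.
\end{proof}

The side conditions are natural. For instance $\Lrow\lesssim_\beta\sqrt nK$, so the term with $\Lrow$ is redundant when $\Gamma_\beta\gtrsim\sqrt{np}$.

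\begin{rem}[Scope]
Theorem~\ref{thm:main} is sharp for each individual kernel, under \ref{A1}. Theorem~\ref{thm:weibull} allows varying kernels and laws, and is sharp in the worst-case sense of Proposition~\ref{prop:sharp}. We do not claim a two-sided formula for arbitrary arrays $(f_{i,j})$, and we do not treat higher orders or $U$-processes.
\end{rem}

\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\bigskip
\begin{center}\Large\bf Appendix\end{center}

\section{Proofs of Results in Section~\ref{sec:main}}\label{app:main}

Let $(Z_j')$ be an independent copy of $(Z_j)$, and let $\varepsilon_i,\varepsilon_j'$ be independent random signs, independent of everything else. Put
\[
R_i:=\sum_{j=1}^nf(Z_i,Z_j'),\qquad V_n:=\sum_{i=1}^nR_i,\qquad \varphi(t):=t\log t-t+1\ge0 .
\]
Let $G_m$ consist of the endpoints of $S_m$ and the integers in $S_m$. It has at most $p+1$ points, and consecutive points are at most $1$ apart.

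Besides \eqref{eq:latala}, we use three standard facts. In the first two, $\xi_i$ are independent random vectors in a separable Banach space, $S=\sum_i\xi_i$, $\xi^*=\max_i\|\xi_i\|$, and $\|S\|_s=(\E\|S\|^s)^{1/s}$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If the $\xi_i$ are centered and $s\ge1$, then $\frac12\|S\|_s\le\|\sum_i\varepsilon_i\xi_i\|_s\le2\|S\|_s$ \citep[Lemma~6.3]{LT}.
\item\label{F2} If the $\xi_i$ are symmetric, then $\PP(\|S\|>3t)\le4\PP(\|S\|>t)^2+\PP(\xi^*>t)$ for $t>0$ \citep[Proposition~6.7]{LT}.
\item\label{F3} A binomial variable with integer mean $k$ is at least $k$ with probability at least $1/2$ \citep{KB}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:proofmain}

We may assume that $f\ne0$. The tail bounds follow from the moment bounds, after adjusting the constants, by applying the Markov and Paley--Zygmund inequalities to $|U_n|^p$. The lemmas used below are proved in Appendix~\ref{app:aux}.

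\paragraph{The lower bound.}
By Lemma~\ref{lem:dec}, it suffices to bound $\|V_n\|_p$ from below. Applying \eqref{eq:latala} conditionally on $(Z_i)$ gives, for $b\in S_n$,
\begin{equation}\label{eq:onestep}
\|V_n\|_p\gtrsim w_n(b)\,\bigg\|\,\Big\|\sum_{i=1}^nf(Z_i,\cdot)\Big\|_{L_b(P)}\bigg\|_p .
\end{equation}
If $\|v\|_{L_{b'}(P)}\le1$, the inner norm is at least $|\sum_ih(Z_i)|$, where $h=\int f(\cdot,y)v(y)\,dP(y)$ is centered. A second application of \eqref{eq:latala} gives $\|V_n\|_p\gtrsim w_n(a)w_n(b)\|h\|_{L_a(P)}$ for $a\in S_n$. Taking suprema, $\|V_n\|_p\gtrsim\cA_p$.

Given $(Z_j')$, the $R_i$ are independent and centered. By \ref{F1} and Lemma~\ref{lem:dec},
\[
2\|V_n\|_p\ge\Big\|\sum_i\varepsilon_iR_i\Big\|_p\ge\Big\|\Big(\sum_iR_i^2\Big)^{1/2}\Big\|_p\ge n^{1/p}\|R_1\|_p\gtrsim\cB_p .
\]

Next let $(k,Q)$ and $(l,Q')$ be admissible. Since $P\ge e^{-p/k}(k/n)Q$, we can generate the $Z_i$ as follows. Mark each index independently with probability $e^{-p/k}k/n$. Draw the marked observations from $Q$ and the others from the normalized remainder of $P$. The marking can be done by selecting each index with probability $k/n$ and then keeping it with probability $e^{-p/k}$. So, by \ref{F3}, there are at least $k$ marks with probability at least $e^{-p}/2$. Generate the $Z_j'$ in the same way from $(l,Q')$.

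By \ref{F1}, used twice, $4\|V_n\|_p\ge\|\sum_{i,j}\varepsilon_i\varepsilon_j'f(Z_i,Z_j')\|_p$. Condition on the marks. When there are enough of them, average over all signs except those of the first $k$ marked rows and the first $l$ marked columns. Jensen's inequality gives
\[
4\|V_n\|_p\ge(e^{-2p}/4)^{1/p}\|W\|_p,\qquad W:=\sum_{i\le k,\ j\le l}\varepsilon_i\varepsilon_j'f(X_i,X_j'),
\]
where $X_i\sim Q$ and $X_j'\sim Q'$ are independent.

Fix $r\in S_{kl}$ and let $b=\max\{r,p/l\}$. Then $b\in S_l$ and $\max\{2,b/k\}\le r\le b$. Apply \eqref{eq:latala} conditionally to the sum over $j$, and use $p\ge b$. Then apply \eqref{eq:latala}, with $b$ in place of $p$, conditionally to the sum over $i$, and use $b\ge r$. This gives
\[
\|W\|_p\gtrsim\frac pb\Big(\frac lp\Big)^{1/b}\Big\|\sum_{i\le k}\varepsilon_if(X_i,X_1')\Big\|_b
\gtrsim\frac pb\Big(\frac lp\Big)^{1/b}\,\frac br\Big(\frac kb\Big)^{1/r}\|f\|_{L_r(Q\otimes Q')} .
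\]
Whether $b=r$ or $b=p/l$, the last coefficient equals $b^{-1/b}w_{kl}(r)\ge w_{kl}(r)/2$. Hence $\|V_n\|_p\gtrsim\cC_p$.

\paragraph{An upper bound for a quantile.}
We claim that there is a universal $C_0$ such that, for $p\ge4$,
\begin{equation}\label{eq:quantile}
\PP\big(|U_n|>C_0(\cA_p+\cC_p)\big)\le4e^{-p/4}.
\end{equation}
Suppose that $t\ge0$ and that $\Omega=\{U_n>t\}$ has probability at least $2e^{-p/4}$. It suffices to show that $t\lesssim\cA_p+\cC_p$, since the same argument applies to $-f$.

Let $\QQ$ be the law of $(Z_1,\dots,Z_n)$ with density $D=\frac12+\one_\Omega/(2\PP(\Omega))$ with respect to $P^n$. This density is symmetric, and $\sup D/\inf D\le2/\PP(\Omega)\le e^{p/4}$. Since $\E U_n=0$, we have $\E_\QQ U_n\ge t/2$.

Let $D_k$ be the density of the first $k$ coordinates, with $D_0=1$, and put $H_k=\E_\QQ\log D_k$. Then $H_0=0$, $H_1\ge0$ and $H_n\le p/4$. Given the first $k$ coordinates, the others have the symmetric density $D/D_k$, whose values lie in $[e^{-p/4},e^{p/4}]$. Let $\cI_k\ge0$ be the mutual information of $Z_{k+1}$ and $Z_{k+2}$ under this conditional law, as defined in Lemma~\ref{lem:pair}. By symmetry, $\E_\QQ\cI_k=H_{k+2}-2H_{k+1}+H_k$. Therefore
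\[
\sum_{k=0}^{n-2}(n-1-k)\,\E_\QQ\cI_k=H_n-nH_1\le p/4 .
\]
There are at least $n/3$ indices $k$ with $0\le k<\lfloor n/2\rfloor$, and each has weight at least $n/2$. For one of them, $n^2\E_\QQ\cI_k\le3p/2$. Apply Lemma~\ref{lem:pair} to the conditional law, with $m=n-k$, and average over the first $k$ coordinates:
\[
\frac t2\le n(n-1)\,\E_\QQ f(Z_{k+1},Z_{k+2})\lesssim\cA_p+\cC_p\Big(1+\frac{n^2}p\E_\QQ\cI_k\Big)\lesssim\cA_p+\cC_p .
\]
This proves \eqref{eq:quantile}.

\paragraph{From the quantile to the moment.}
Let $C_1$ be the constant of Lemma~\ref{lem:HJ}. Fix an integer $j$ with $C_1^{j+1}e^{-(2^j-1)/8}\le1/2$, and put $p_0=\max\{2^j,12\}$. Both $j$ and $p_0$ are universal.

Let $p\ge p_0$, so that $4e^{-p/4}\le e^{-p/8}$. Put $s=p/2^j$ and $t=C_0(\cA_p+\cC_p)$. By H\"older's inequality and \eqref{eq:quantile},
\[
\|U_n\|_s\le t+\|U_n\|_p\,\PP(|U_n|>t)^{1/s-1/p}\le t+e^{-(2^j-1)/8}\|U_n\|_p .
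\]
Lemma~\ref{lem:HJ} now gives $\|U_n\|_p\le C_1^{j+1}(t+\cB_p)+\frac12\|U_n\|_p$. As $\|U_n\|_p<\infty$, we conclude that $\|U_n\|_p\lesssim\cM_p$.

If $p<p_0$, use Lemma~\ref{lem:HJ} with an exponent $s\in[1,2]$ to get $\|U_n\|_p\lesssim\|U_n\|_2+\cB_p$. Here $\|U_n\|_2\le\sqrt2\,n\|f\|_2$, and $n\|f\|_2$ is the $L_2$ norm of a sum of $n^2$ independent copies of $f(Z_1,Z_2)$. By \eqref{eq:latala}, $n\|f\|_2\lesssim\tn f_{n^2,P\otimes P}\le\cC_p$. \qed

\subsection{Auxiliary Lemmas Used in Theorem~\ref{thm:main}}\label{app:aux}

The first two lemmas are standard reductions. We include their proofs to show that the constants are free of $p$.

\begin{lem}\label{lem:dec}
We have $\|U_n\|_s\asymp\|V_n\|_s$ for $1\le s\le p$, and $n^{1/p}\|R_1\|_p\asymp\cB_p$.
\end{lem}
\begin{proof}
For $I\subseteq\{1,\dots,n\}$, let $U_I$ be the $U$-statistic of $(Z_i)_{i\in I}$. It is a conditional expectation of $U_n$, so $\|U_I\|_s\le\|U_n\|_s$. For disjoint $I$ and $J$, the sum $V_{I,J}=\sum_{i\in I,\,j\in J}f(Z_i,Z_j)$ equals $(U_{I\cup J}-U_I-U_J)/2$. Cut both index ranges of $V_n$ into at most three blocks of size at most $\lfloor n/2\rfloor$. Each of the resulting sums has the law of some $V_{I,J}$, so $\|V_n\|_s\le\frac{27}2\|U_n\|_s$. Conversely, $U_n$ is the average of $4V_{I,I^c}$ over all $I$, and $V_{I,I^c}$ has the law of a conditional expectation of $V_n$. Thus $\|U_n\|_s\le4\|V_n\|_s$.

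By \eqref{eq:latala}, $\|R_1\|_p\asymp\|\,\tn{f(Z_1,\cdot)}_{n,P}\|_p$, which is at least $n^{-1/p}\cB_p$. For the reverse bound, note that $(n/p)^{1/s}\|h\|_{L_s(P)}$ is log-convex in $1/s$. Hence $\tn h_{n,P}\le2\max_{s\in G_n}w_n(s)\|h\|_{L_s(P)}$. Moving this maximum outside the $L_p$ norm costs at most a factor $(p+1)^{1/p}\le2$.
\end{proof}

\begin{lem}\label{lem:HJ}
There is a universal $C_1\ge1$ such that $\|U_n\|_p\le C_1^{j+1}(\|U_n\|_s+\cB_p)$ whenever $j\ge0$ is an integer and $s=p/2^j\ge1$.
\end{lem}
\begin{proof}
In the setting of \ref{F2}, let $S'$ be an independent copy of $S$, and let $r\ge2$. Integrating against $rt^{r-1}\,dt$ gives
\[
3^{-r}\E\|S\|^r\le4\,\E\min\{\|S\|,\|S'\|\}^r+\E(\xi^*)^r\le4\big(\E\|S\|^{r/2}\big)^2+\E(\xi^*)^r .
\]
So $\|S\|_r\le6\|S\|_{r/2}+3\|\xi^*\|_r$. Iterating this and using \ref{F1}, we obtain for centered $\xi_i$
\begin{equation}\label{eq:HJ}
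\|S\|_p\le4\cdot6^j\Big(\|S\|_s+\Big(\sum_i\E\|\xi_i\|^p\Big)^{1/p}\Big).
\end{equation}
Write $\|\cdot\|_{r|Z}$ for the $L_r$ norm conditional on $(Z_i)$. Regard the rows $R_i$ as independent random vectors, determined by $Z_i$, in the $L_p$ space of the primed sample. This space may be taken separable, because $f$ is measurable for the product of countably generated $\sigma$-fields. By \eqref{eq:HJ},
\[
\|V_n\|_p\le4\cdot6^j\Big(\big\|\,\|V_n\|_{p|Z}\big\|_s+n^{1/p}\|R_1\|_p\Big).
\]
Now apply \eqref{eq:HJ}, conditionally on $(Z_i)$, to the $n$ column sums. With $R'=\sum_if(Z_i,Z_1')$,
\[
\|V_n\|_{p|Z}\le4\cdot6^j\big(\|V_n\|_{s|Z}+n^{1/p}\|R'\|_{p|Z}\big).
\]
Take $L_s$ norms, and note that $s\le p$ and that $R'$ has the law of $R_1$. Lemma~\ref{lem:dec} finishes the proof.
\end{proof}

The next lemma pairs Lata{\l}a's norm with entropy.

\begin{lem}\label{lem:dual}
Let $\pi$ be a probability measure, $m\ge1$ an integer and $c>0$. Let $\sigma\le cm\pi$ be a measure, and let $\rho$ be a function with $0\le\rho\le e^p$. Then, for $h\in L_p(\pi)$,
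\[
\int|h|\,|\rho-1|\,d\sigma\lesssim\tn h_{m,\pi}\Big[c+\frac1p\int\varphi(\rho)\,d\sigma+\frac1m\int\rho\,d\sigma\Big].
\]
\end{lem}
\begin{proof}
Assume that $\tn h_{m,\pi}=1$, and put $\chi=p|h|$ and $t=|\rho-1|$. The definition of the norm gives
\begin{equation}\label{eq:budget}
\int(\chi/s)^s\,d\sigma\le cp\qquad\text{for all }s\in S_m .
\end{equation}
At a given point, let $s$ be the least element of $G_m$ with $\rho\le e^s$. Then $t\le e^s$, and
\begin{equation}\label{eq:young}
\chi t\le e^2s\big[t+e^{-s}(\chi/s)^s\big].
\end{equation}
Indeed, this is clear if $\chi\le e^2s$, and otherwise $\chi\le e^2s\,(\chi/(e^2s))^s$. Let $s_0=\max\{2,p/m\}$. There are three cases.
\begin{itemize}
\item If $s>s_0$, then $\log\rho>\max\{2,s-1\}$. So $st\le\rho(\log\rho+1)\le3\rho(\log\rho-1)\le3\varphi(\rho)$.
\item If $s=s_0=p/m$, then $st\le(p/m)(\rho+1)$.
\item If $s=s_0=2$, we use $\chi t\le(\chi/2)^2+t^2$ in place of \eqref{eq:young}. Here $t^2\le2e^2\varphi(\rho)$, because $\varphi''\ge e^{-2}$ on $(0,e^2]$.
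\end{itemize}
Thus, at every point,
\[
\chi t\lesssim\varphi(\rho)+\frac pm(\rho+1)+\sum_{s\in G_m}se^{-s}(\chi/s)^s .
\]
Integrate with respect to $\sigma$, whose mass is at most $cm$. Then use \eqref{eq:budget} and $\sum_{s\in G_m}se^{-s}\lesssim1$, and divide by $p$.
\end{proof}

The following lemma is the main step.

\begin{lem}\label{lem:pair}
Let $p\ge4$ and $\max\{2,n/2\}\le m\le n$. Let $\QQ$ be a law of $(Z_1,\dots,Z_m)$ whose density with respect to $P^m$ is symmetric and takes values in $[e^{-p/4},e^{p/4}]$. Let $u$ and $g$ be the densities of one and of two coordinates, and put
\[
\rho(x,y)=\frac{g(x,y)}{u(x)u(y)},\qquad \cI=\iint g\log\rho\,dP\,dP=\iint\varphi(\rho)\,(u\otimes u)\,dP\,dP .
\]
Then $n^2|\E_\QQ f(Z_1,Z_2)|\lesssim\cA_p+\cC_p(1+n^2\cI/p)$.
\end{lem}
\begin{proof}
We split $g=u\otimes u+(\rho-1)(u\otimes u)$. Both $u$ and $g$ take values in $[e^{-p/4},e^{p/4}]$, so $\rho\le e^p$.

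\emph{Step 1: the product part.} For a centered $h\in L_p(P)$, the density bound, Jensen's inequality and \eqref{eq:latala} give
\begin{equation}\label{eq:linear}
n\Big|\int hu\,dP\Big|\le2\Big(\E_\QQ\Big|\sum_{i\le m}h(Z_i)\Big|^p\Big)^{1/p}\le2e^{1/4}\Big\|\sum_{i\le n}h(Z_i)\Big\|_{L_p(P^n)}\lesssim\tn h_{n,P}.
\end{equation}
Write $Tv=\int f(\cdot,y)v(y)\,dP(y)$. The operator $T$ is symmetric, and $Tv$ is centered. Apply \eqref{eq:linear} first to $Tu$ and then to $Tv$:
\[
n^2\Big|\int(Tu)\,u\,dP\Big|
\lesssim\sup_{a\in S_n}\sup_{\|v\|_{a'}\le1}w_n(a)\,n\Big|\int(Tv)\,u\,dP\Big|
\lesssim\sup_{a\in S_n}\sup_{\|v\|_{a'}\le1}w_n(a)\tn{Tv}_{n,P}=\cA_p .
\]

\emph{Step 2: covering $u$ by admissible measures.} The relative entropy of $\QQ$ with respect to $P^m$ is at most $p/4$. It equals $m\int u\log u\,dP$ plus the relative entropy of $\QQ$ with respect to the product of its marginals. Therefore
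\begin{equation}\label{eq:entropy}
m\int\varphi(u)\,dP\le p/4 .
\end{equation}
Let $E_2=\{u\le e^2\}$, and let $E_a=\{e^{a-1}<u\le e^a\}$ for integers $3\le a\le p/2$. These sets partition the space, since $p/4+1\le p/2$. We construct admissible pairs $(k_a,Q_a)$ and numbers $c_a>0$ such that
\begin{equation}\label{eq:cover}
nu\one_{E_a}P\le c_ak_aQ_a,\qquad\sum_ac_a\lesssim1 .
\end{equation}
For $a=2$ take $k_2=n$, $Q_2=P$ and $c_2=e^2$. For $a\ge3$ put
\[
\mu_a=n\int_{E_a}u\,dP,\qquad k_a=\min\{n,\lfloor p/(2a)\rfloor\},\qquad c_a=\frac{\mu_a}{k_a}+e^{-a}.
\]
The measure $c_a^{-1}nu\one_{E_a}P$ has mass at most $k_a$ and density at most $ne^{2a}\le ne^{p/k_a}$. The larger measure $ne^{p/k_a}P$ has mass at least $k_a$. Some convex combination of the two has mass exactly $k_a$, and we call it $k_aQ_a$. Then $(k_a,Q_a)$ is admissible, and the first part of \eqref{eq:cover} holds.

For $a\ge3$ we have $1/k_a\le1/n+4a/p$. On $E_a$ we also have $\varphi(u)\ge(a-2)u\ge au/3$. So \eqref{eq:entropy} gives $\sum_{a\ge3}a\mu_a\le3p/2$. Since $\sum_{a\ge3}\mu_a\le n$, it follows that $\sum_{a\ge3}c_a\le8$.

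\emph{Step 3: the correlated part.} Let $\sigma_{a,b}$ be the restriction of $n^2(u\otimes u)(P\otimes P)$ to $E_a\times E_b$. By \eqref{eq:cover}, $\sigma_{a,b}\le c_ac_b\,k_ak_b\,(Q_a\otimes Q_b)$. Moreover $\tn f_{k_ak_b,\,Q_a\otimes Q_b}\le\cC_p$. Apply Lemma~\ref{lem:dual} to each $\sigma_{a,b}$, and sum over $a$ and $b$. With $\tau:=1/k_a$ on $E_a$, the result is
\[
n^2\iint|f|\,|\rho-1|\,(u\otimes u)\,dP\,dP\lesssim\cC_p\Big[1+\frac{n^2\cI}p+n^2\,\E_\QQ\big[\tau(Z_1)\tau(Z_2)\big]\Big].
\]

\emph{Step 4: the last term.} Put $\ell=\one\{u>e^2\}\log u$ and $\Sigma=\sum_{i\le m}\ell(Z_i)$. For $a\ge3$ we have $a\le3\ell/2$ on $E_a$. So $\tau\le1/n+6\ell/p$ everywhere. Since $u\le\varphi(u)$ on $\{u>e^2\}$, inequality \eqref{eq:entropy} gives
\[
\E_\QQ e^{\Sigma}\le e^{p/4}\Big(1+\int\varphi(u)\,dP\Big)^m\le e^{p/2}.
\]
Hence $\E_\QQ e^{\Sigma/p}\le e^{1/2}$. Finally, $n^2\le8m(m-1)$, so by symmetry
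\[
n^2\,\E_\QQ\big[\tau(Z_1)\tau(Z_2)\big]\le8\,\E_\QQ\Big(\sum_{i\le m}\tau(Z_i)\Big)^2\le8\,\E_\QQ(1+6\Sigma/p)^2\lesssim1 .
\]
Steps 1, 3 and 4 together prove the lemma.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:hist}}\label{app:hist}

We first record two bounds that do not depend on the kernel. Let $(k,Q)$ and $(l,Q')$ be admissible, let $r\in S_{kl}$, and put
\begin{equation}\label{eq:ab}
a=\max\{r,p/k\},\qquad b=\max\{r,p/l\}.
\end{equation}
Then $a,b\in[r,p]$ and $ab\le pr$. We have $\|h\|_{L_r(Q)}\le\|h\|_{L_a(Q)}\le e(n/k)^{1/a}\|h\|_{L_a(P)}$. For either value of $a$, $k^{1/r-1/a}p^{1/a}=a^{1/a}(p/a)^{1/r}$. Therefore
\begin{equation}\label{eq:tilt}
k^{1/r}\|h\|_{L_r(Q)}\lesssim(p/a)^{1/r}(n/p)^{1/a}\|h\|_{L_a(P)},
\end{equation}
and likewise for $l$, $Q'$ and $b$. Also, $x=pr/(ab)\ge1$ satisfies $(p/(ab))^{1/r}\le x^{1/r}\le x$. Together with $r\ge2$, this gives
\begin{equation}\label{eq:coef}
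\frac pr\Big(\frac p{ab}\Big)^{1/r}\le\min\Big\{p^{3/2},\frac{p^2}{ab}\Big\}.
\end{equation}

Now let $f$ be the kernel of \eqref{eq:hist}, and call the two terms in the corollary $T_1$ and $T_2$. Write $\one_d$ for the indicator of cell $d$. By H\"older's inequality in each cell,
\[
\iint f\,(u\otimes v)\,dP\,dP\le y_ay_bM^{-1/a-1/b}\sum_d\|u\one_d\|_{a'}\|v\one_d\|_{b'}\qquad\text{for all }a,b\in[2,p].
\]
The last sum is at most $\|u\|_{a'}\|v\|_{b'}$, because $a',b'\le2$. Equality is attained by functions supported in one cell. Hence $\cA_p=T_1$. Next, $\|f(Z_1,\cdot)\|_{L_r(P)}=|Y_1|y_rM^{-1/r}$. Taking $a=p$ in $T_2$ shows that $\cB_p\lesssim T_2$.

To bound $\cC_p$, use the notation \eqref{eq:ab} and assume by symmetry that $a\ge b$. If $b\le2r$, then $lQ'\le ne^{2r}P$, and by \eqref{eq:tilt},
\[
w_{kl}(r)\|f\|_{L_r(Q\otimes Q')}\le e^2\,\frac pr\Big(\frac\lambda p\Big)^{1/r}y_r\,k^{1/r}\|Y\|_{L_r(Q)}\lesssim T_2 .
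\]
If $b>2r$, then $a=p/k$ and $b=p/l$. H\"older's inequality gives
\[
\int\one_d|Y|^r\,dQ\le Q(d)^{1-r/a}\big(e\,y_a(\lambda/k)^{1/a}\big)^r,
\]
and similarly for $Q'$. Both $1-r/a$ and $1-r/b$ exceed $1/2$, so $\sum_dQ(d)^{1-r/a}Q'(d)^{1-r/b}\le1$. Thus $\|f\|_{L_r(Q\otimes Q')}\lesssim y_ay_b(\lambda/p)^{1/a+1/b}$. In this case $w_{kl}(r)$ is the left side of \eqref{eq:coef}, so $w_{kl}(r)\|f\|_{L_r(Q\otimes Q')}\lesssim T_1$. Theorem~\ref{thm:main} now gives $T_1\lesssim\|U_n^\star\|_p\lesssim T_1+T_2$.

For the remaining lower bound, let $2\le r\le a\le p$. Use Lemma~\ref{lem:dec}, then \eqref{eq:onestep} with $b=r$, then \ref{F1} and the inequality $\E_\varepsilon\|\sum_i\varepsilon_ih_i\|_{L_r}^r\ge\sum_i\|h_i\|_{L_r}^r$. This gives
\[
\|U_n^\star\|_p\gtrsim\frac pr\Big(\frac\lambda p\Big)^{1/r}y_r\,\Big\|\sum_{i=1}^n|Y_i|^r\Big\|_{p/r}^{1/r}.
\]
The nonnegative case of \eqref{eq:latala}, with exponent $p/r$ and $s=a/r$, shows that $\|\sum_i|Y_i|^r\|_{p/r}\gtrsim(p/a)(n/p)^{r/a}y_a^r$. Hence $\|U_n^\star\|_p\gtrsim T_2$. \qed

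\section{Proofs of Results in Section~\ref{sec:weibull}}\label{app:weibull}

\subsection{Proof of Theorem~\ref{thm:weibull}}\label{app:proofweibull}

\paragraph{Reduction to i.i.d.\ observations.}
Let $P$ be the law of $(I,Z_I)$, where the label $I$ is uniform on $\{1,\dots,n\}$ and independent of $(Z_i)$. Put $f((i,x),(j,y))=f_{i,j}(x,y)$, with $f_{i,i}=0$. This kernel is canonical for $P$, and belongs to $L_p$ by \ref{B1}. Let $\bar U_n$ be its $U$-statistic for $n$ independent draws from $P$, and let $J$ be the set of labels drawn.

Condition on all the labels and on the first observation carrying each label in $J$. The conditional expectation of $\bar U_n$ has the law of $\sum_{i\ne j\in J}f_{i,j}(Z_i,Z_j)$, with $J$ independent of $(Z_i)$. Averaging over $J$ gives $\PP(\{1,2\}\subseteq J)\,U_n$. The labels $1$ and $2$ each occur exactly once with probability $(1-1/n)(1-2/n)^{n-2}\ge e^{-2}/2$, where $0^0=1$. So $\|U_n\|_p\le2e^2\|\bar U_n\|_p$.

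Apply Theorem~\ref{thm:main} to $(f+f^\top)/2$, where $f^\top(z,z')=f(z',z)$. The definitions of $\cA_p,\cB_p,\cC_p$ make sense for non-symmetric kernels and give seminorms. The first and third are invariant under transposition. Hence
\begin{equation}\label{eq:four}
\|U_n\|_p\lesssim\cA_p(f)+\cB_p(f)+\cB_p(f^\top)+\cC_p(f).
\end{equation}

\paragraph{Rescaling.}
Put $\nu=e^\theta(n/p)P$ and $\kappa(s)=(p/s)e^{-\theta/s}$. Then $w_n(s)\|h\|_{L_s(P)}=\kappa(s)\|h\|_{L_s(\nu)}$. Let $\Nop(a,b)$ be $\|f\|_{a,b}$ computed with $\nu$ in place of $P$. Let $\Nmix(a,b)$ be the iterated norm of $f$ that uses $L_a(\nu)$ in the first variable and $L_b(\nu)$ in the second, with the smaller exponent integrated first. By Minkowski's inequality this is the smaller of the two iterated norms. By H\"older's inequality, $\Nop\le\Nmix$. With suprema over $a,b\in[2,p]$, we claim that
\begin{equation}\label{eq:sups}
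\begin{split}
\cA_p(f)&\le\sup\kappa(a)\kappa(b)\,\Nop(a,b),\\
\cB_p(f)+\cB_p(f^\top)+\cC_p(f)&\lesssim\sup\min\{p^{3/2},\kappa(a)\kappa(b)\}\,\Nmix(a,b).
\end{split}
\end{equation}
The first line follows from the definition. For the two terms $\cB_p$, take one exponent equal to $p$, and note that $n^{1/p}\le2w_n(p)$ and $\kappa(p)\kappa(b)\le p$. For $\cC_p$, take $a,b$ as in \eqref{eq:ab}, and apply \eqref{eq:tilt} in each variable in turn. This can be done in either order, so
\[
w_{kl}(r)\|f\|_{L_r(Q\otimes Q')}\lesssim\frac pr\Big(\frac p{ab}\Big)^{1/r}e^{-\theta/a-\theta/b}\,\Nmix(a,b).
\]
Now \eqref{eq:coef} gives \eqref{eq:sups}.

\paragraph{Interpolation.}
Write $\hat s=\max\{s,\cL\}$, and note that $\cL\ge2$. We show that each of $\Nop(a,b)$ and $\Nmix(a,b)$ is at most its largest value at the four corners $\{2,\hat a\}\times\{2,\hat b\}$.

For fixed $b$, $\Nop(a,b)$ is a supremum of $L_a(\nu)$ norms, and $\|h\|_{L_a(\nu)}\le\max\{\|h\|_{L_2(\nu)},\|h\|_{L_{\hat a}(\nu)}\}$. The same holds in $b$, which proves the claim for $\Nop$. For $\Nmix$, suppose that $a\ge b$; the other case is symmetric. If $a\ge\cL$, then $(1/a,1/b)$ lies on the segment from $(1/\hat a,1/2)$ to $(1/\hat a,1/\hat b)$. If $a<\cL$, it lies in the triangle spanned by these two points and $(1/2,1/2)$. At all these points the first exponent is at least the second, so the order of integration is the same. An iterated norm with a fixed order is log-convex in the reciprocal exponents, by H\"older's inequality. The claim follows.

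The mass of $\nu$ is at most $e^{\cL}$, so $\|h\|_{L_{\hat s}(\nu)}\le e\|h\|_{L_{\hat s}(P)}$. Also $\|W\|_s\lesssim_\alpha s^{1/\alpha}\|W\|_{\psi_\alpha}$ for $s\ge1$. The values at the corners therefore satisfy
\begin{gather*}
\Nop(2,2)=e^\theta\Lambda_1/p,\qquad\Nmix(2,2)=e^\theta\Lambda_{1/2}/p,\qquad
\Nmix(\hat a,\hat b)\lesssim_{\alpha,\beta}\hat a^{1/\alpha}\hat b^{1/\beta}K,\\
\Nmix(\hat a,2)\lesssim_\alpha e^{\theta/2}p^{-1/2}\hat a^{1/\alpha}\Lrow,\qquad
\Nmix(2,\hat b)\lesssim_\beta e^{\theta/2}p^{-1/2}\hat b^{1/\beta}\Lcol .
\end{gather*}
For the corner $(\hat a,\hat b)$ we bounded $\Nmix$ by the iterated norm that integrates the second variable first, and used \ref{B1}.

Finally, $\kappa(s)\le p/\max\{s,\theta\}\le p$, and we claim that $\kappa(s)\hat s^{1/\alpha}\le\Gamma_\alpha$ for $2\le s\le p$. This is clear if $s\le\cL$. If $s>\cL$, the left side is at most $ps^{1/\alpha-1}$. That is at most $p^{1/\alpha}$ when $\alpha<1$, and at most $p\cL^{1/\alpha}/\theta$ when $\alpha\ge1$. The same holds for $\beta$. Inserting these bounds into \eqref{eq:sups} and \eqref{eq:four} proves \eqref{eq:weibull}. The tail bound follows from Markov's inequality. \qed

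\subsection{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Put $n_0=\lfloor n/2\rfloor$. Fix $s_0\ge2$, let $\eta=s_0e^{-s_0/2}$, and take $n$ so large that $p\ge s_0$. For $s\in\{s_0,p\}$ put $L=s+\log(n/p)$, so that $L\ge\max\{s,\cL\}$. Let $\xi_i$ be i.i.d., equal to $\pm L^{1/\alpha}$ with probability $e^{-L}/2$ each, and zero otherwise. Then $\|\xi_1\|_{\psi_\alpha}\le1$. By \eqref{eq:latala},
\[
x:=\Big\|\sum_{i\le n_0}\xi_i\Big\|_p\gtrsim\frac psL^{1/\alpha},\qquad\text{while}\qquad\sqrt{np}\,\|\xi_1\|_2=pe^{-s/2}L^{1/\alpha}.
\]
For one of the two choices of $s$ we therefore have both $\Gamma_\alpha\lesssim s_0x$ and $\sqrt{np}\,\|\xi_1\|_2\lesssim\eta x$. Construct $\zeta_j$ and $y$ in the same way from $\beta$, independently of the $\xi_i$.

Let $Z_i=(\xi_i,\zeta_i)$. Put $f_{i,j}(Z_i,Z_j)=\xi_i\zeta_j$ for $i\le n_0<j\le2n_0$, and $f_{i,j}=0$ otherwise. Then $\|U_n\|_p=xy$, and
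\[
K\le1,\qquad\Lambda_{1/2}=\Lambda_1\le n\|\xi_1\|_2\|\zeta_1\|_2,\qquad\Lrow\le\sqrt n\,\|\zeta_1\|_2,\qquad\Lcol\le\sqrt n\,\|\xi_1\|_2 .
\]
The terms of \eqref{eq:weibull} that do not involve $K$ add up to $O((\eta^2+\eta s_0)xy)$, and $\Gamma_\alpha\Gamma_\beta K=O(s_0^2xy)$. Suppose that \eqref{eq:weibull} held with the last term multiplied by $\delta_n\to0$. Then $1\le C(\eta^2+\eta s_0+\delta_ns_0^2)$, with $C$ independent of $n$ and $s_0$. Letting $n\to\infty$ and then $s_0\to\infty$ gives a contradiction.

For the coefficient of $\Lrow$, let the $\zeta_j$ be random signs instead. Then $y\asymp\sqrt{np}$, and the bounds in the last display hold up to constants depending on $\beta$. The terms with $\Lambda_{1/2}$ and $\Lambda_1$ are $O(\eta xy)$. Those with $\Lcol$ and $K$ are $O_\beta((\eta+s_0)x\Gamma_\beta)$, which is $o(xy)$ by assumption. The term with $\Lrow$ is $O(s_0xy)$. The same two limits give a contradiction. The case of $\Lcol$ is symmetric. \qed

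\end{document}
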